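\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\def\w{\wedge}
\def\dbar{\bar\partial}
\def\C{{\mathbb C}}
\def\Pk{{\mathbb P}}
\def\Sph{{\mathbb S}}
\def\J{{\mathcal J}}
\def\Pc{{\mathcal P}}
\def\mult{{\rm mult}}
\def\codim{{\rm codim\,}}
\def\1{{\bf 1}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[A direct proof of King's formula for Green functions]
{Green functions and Segre numbers: \\ a direct proof of the generalized King formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a plurisubharmonic function that locally differs by a bounded
function from $\log|f|$, where $f$ generates a coherent ideal sheaf $\J$.
Andersson and Wulcan defined Monge-Amp\`ere products $(dd^cG)^k$ in all
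degrees, and showed that they represent the Segre numbers and polar
multiplicities of $\J$ and satisfy a generalized King formula. We give a
short proof of this theorem that uses neither resolution of singularities nor
the previously known case $G=\log|f|$. Both the existence of the products and
the comparison of their Lelong numbers come from gluing two functions by a
maximum and applying Stokes' theorem.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this note $\J$ is a coherent ideal sheaf, with zero set $Z$, on a
complex manifold $X$ of dimension $n$.\footnote{We take $X$ connected and
$\J\neq0$. For $\J=0$ the only nonzero current in Theorem~\ref{main} is
$M_0=[X]$, and there is nothing to prove.}
At each $x\in X$ it has \emph{Segre numbers} $e_k(\J,X,x)$ and \emph{polar
multiplicities} $m_k(\J,X,x)$, $0\le k\le n$. The former extend the
Hilbert-Samuel multiplicity to arbitrary ideals and are due to Tworzewski,
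\cite{T}, Gaffney-Gassler, \cite{GG}, and Achilles-Manaresi, \cite{AM}. If $f$
is a tuple of generators of $\J$ and $p=\codim Z$, then by King's formula,
\cite{King}, $\1_Z(dd^c\log|f|)^p$ is a sum of the components of $Z$ of
codimension $p$, with positive integer coefficients. Here
$d^c=(i/2\pi)(\dbar-\partial)$. Andersson, Samuelsson Kalm, Wulcan, and Yger,
\cite{ASWY}, extended this formula to all degrees, and identified the Lelong
numbers of the resulting currents with the Segre numbers.

Let $\Pc=\Pc(X)$ be the class of psh (plurisubharmonic) functions $G$ on $X$
such that, locally,
\begin{equation}\label{class}
G=\log|f|+O(1),
\end{equation}
where $f$ is a tuple of local generators of $\J$. The main example is the
\emph{Green function with poles along $\J$}, that is, the upper envelope of
the negative psh functions that are locally bounded above by $\log|f|+O(1)$.
Rashkovskii and Sigurdsson, \cite[Theorem~2.8]{RS}, proved that it belongs to
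$\Pc$ when $\J$ has bounded global generators. As in \cite{AW}, this is the
only property of the Green function that is needed.

For $G\in\Pc$, Andersson and Wulcan, \cite{AW}, following \cite{A}, set
$(dd^cG)^0=1$ and
\begin{equation}\label{def}
\la dd^cG\ra^k:=\1_{X\setminus Z}(dd^cG)^k,\qquad
(dd^cG)^{k+1}:=dd^c\big(G\la dd^cG\ra^k\big).
\end{equation}
For this to make sense $G\la dd^cG\ra^k$ must have locally finite mass. We
prove this in Proposition~\ref{exist}. Let
$$
M_k^G:=\1_Z(dd^cG)^k,
$$
and let $\ell_x$ denote the Lelong number at $x$. The \emph{distinguished
varieties} of $\J$ are the images in $X$ of the irreducible components of the
exceptional divisor in the normalized blow-up along $\J$. Our aim is a short
proof of the main result of \cite{AW}, which we state so as to include
Remark~1.2 there.

\begin{thm}[Andersson-Wulcan]\label{main}
Let $G\in\Pc$; for instance, $G$ may be the Green function of a sheaf $\J$
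with bounded global generators. Let $0\le k\le n$.

\smallskip\noindent
(i) For every $x\in X$,
$$
\ell_x\big(M_k^G\big)=e_k(\J,X,x),\qquad
\ell_x\big(\la dd^cG\ra^k\big)=m_k(\J,X,x).
$$

\noindent
(ii) If $Z_j^k$ are the distinguished varieties of codimension $k$, then
\begin{equation}\label{king}
M_k^G=\sum_j\beta_j^k[Z_j^k]+N_k^G
\end{equation}
with positive integers $\beta_j^k$ and a positive closed current $N_k^G$. The
number $n_k(\J,X,x):=\ell_x(N_k^G)$ is a nonnegative integer that is
determined by the integral closure of $\J_x$, and it vanishes outside an
analytic set of codimension at least $k+1$.
\end{thm}

In \cite{AW} the currents \eqref{def} are constructed on a log resolution of
$\J$. Their Lelong numbers are compared with those for $\log|f|$ on a
modification that also principalizes the maximal ideal at $x$, by a case
analysis over the components of two divisors and their intersections. The
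proof ends with an appeal to \cite[Theorem~1.1]{ASWY}, which in turn rests on a
calculus of Bochner-Martinelli currents, built by analytic continuation and
resolution of singularities. A comparison theorem for singular metrics on
vector bundles was later obtained by Andersson and L\"ark\"ang, \cite{AL},
within a calculus of direct images of Bedford-Taylor products.

In the proof below $G$ is never pulled back to a modification. The idea is
that the mass of $(dd^cG)^k$, or of $\la dd^cG\ra^k$, in a ball depends only on
the values of $G$ near the boundary, as long as we stay in $\Pc$. Since $\Pc$
is closed under maxima, we can therefore glue. The function
$$
\max\big(G,\ \log|f|+C(|z|^2-1)\big)
$$
gives the existence of the products, and the function
$$
\max\big(G+\epsilon\log|z|,\ \log|f|-C\big),
$$
together with the one where $G$ and $\log|f|$ change places, shows that their
Lelong numbers are those for $\log|f|$. The case $G=\log|f|$ is then settled by
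the Poincar\'e-Lelong formula and Fubini's theorem. No result from \cite{AW} or
\cite{ASWY} is used.

Several ingredients are borrowed. The use of maxima with a small parameter, in
Lemma~\ref{onZ} and Proposition~\ref{compare}, adapts Demailly's proofs of his
comparison theorems for Lelong numbers, \cite[Section~5]{Dem2}, and gluing with
a multiple of $|z|^2$ is a standard device, cf.\ \cite[Section~III.3]{Dem}.
Proposition~\ref{exist} is a local relative of two facts on compact K\"ahler
manifolds: non-pluripolar masses, \cite[Theorem~1.16]{BEGZ}, and finiteness of
non-pluripolar energy, \cite{AWW}, depend only on the singularity type. The
paper \cite{AWW} also avoids desingularization, but for analytic singularities
it takes the finiteness from \cite{AW}. Formula \eqref{model}, its use to detect
distinguished varieties, and the idea of averaging Vogel cycles are from
\cite{A,ASWY}; we give direct proofs of what we need.

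\smallskip
Sections~\ref{segre} and \ref{prelim} contain the definition of Segre numbers,
the classical facts that we quote, and two lemmas. The products \eqref{def} are
constructed in Section~\ref{higher} and their Lelong numbers are compared in
Section~\ref{lelong}. Theorem~\ref{main} is deduced in Section~\ref{proof}.

\section{Segre numbers}\label{segre}

For a cycle $W$ we write $W=W^Z+W^{X\setminus Z}$, where $W^Z$ collects the
components that lie in $Z$. Thus $\1_Z[W]=[W^Z]$.

Let $f=(f_1,\ldots,f_m)$ generate $\J$ in a neighborhood $U$ of $x$, and let
$\Sph$ be the unit sphere in $\C^m$. Given $a=(a_1,\ldots,a_n)\in\Sph^n$, let
$H_j$ be the divisor of $h_j=a_j\cdot f$, and define
\begin{equation}\label{vogel}
X_0=U,\qquad X_{k+1}=H_{k+1}\cdot X_k^{X\setminus Z},\quad 0\le k<n.
\end{equation}
This requires that $h_{k+1}$ does not vanish identically on any component of
$X_k^{X\setminus Z}$. If this holds at each step, then $(h_1,\ldots,h_n)$ is
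called a \emph{Vogel sequence}, and $\sum_kX_k^Z$ is its \emph{Vogel cycle}.
By \cite[Section~2]{GG}, see also \cite{T}, the multiplicities at $x$ of
$X_k^Z$ and $X_k^{X\setminus Z}$ are the same for all generic $a$, and by
definition
\begin{equation}\label{segredef}
e_k(\J,X,x)=\mult_xX_k^Z,\qquad m_k(\J,X,x)=\mult_xX_k^{X\setminus Z}
\end{equation}
for such $a$. We only need that, for fixed $x$, \eqref{segredef} holds for
almost every $a\in\Sph^n$.

\section{Preliminaries}\label{prelim}

By a \emph{ball at $x$} we mean a coordinate neighborhood $U=\{|z|<2\}$,
centered at $x$, in which $\J$ has generators $f=(f_1,\ldots,f_m)$ with
$|f|\le1/2$. After rescaling $z$ and $f$ there are arbitrarily small such
balls. In $U$ we write
$$
u=\log|f|,\qquad \gamma=\tfrac12dd^c|z|^2 .
$$
We use the following classical facts; see \cite[Chapter~III]{Dem}, and for (c)
also \cite{Ch}. In them $T$ is a positive closed $(k,k)$-current. Recall that
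its coefficients are measures, dominated by the trace measure
$T\w\gamma^{n-k}$.

\smallskip\noindent
(a) (Skoda-El~Mir) A positive closed current on $X\setminus Z$ with locally
finite mass near $Z$ remains closed when it is extended by zero. In particular,
$\1_{X\setminus Z}T$ and $\1_ZT$ are closed.

\smallskip\noindent
(b) If $v$ is psh and locally integrable with respect to the trace measure of
$T$, then $dd^c(vT)$ is positive and closed, as is seen by regularizing $v$.
For locally bounded psh functions, iteration gives the Bedford-Taylor products
$dd^cv_1\w\cdots\w dd^cv_k$, \cite{BT}, which are symmetric and multilinear.

\smallskip\noindent
(c) (Poincar\'e-Lelong) Let $W$ be an effective cycle of pure dimension, and
let $h$ be a holomorphic function, with divisor $H$, that does not vanish
identically on any component of $W$. Then $\log|h|$ is locally integrable on
$W$ and $dd^c(\log|h|\,[W])=[H\cdot W]$. The cycle $H\cdot W$ is effective,
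and its support is the zero set of $h$ on $W$.

\smallskip\noindent
(d) (Lelong, Thie) In a ball at $x$, the quantity
$$
\nu(T,r):=r^{-2(n-k)}\int_{|z|\le r}T\w\gamma^{n-k}
$$
decreases to $\ell_x(T)$ as $r\searrow0$. For an effective cycle,
$\ell_x([W])=\mult_xW$.

\smallskip\noindent
(e) (Siu, \cite{Siu}) If $A$ is an irreducible variety of codimension $k$, then
$\1_AT=\lambda_A[A]$, where $\lambda_A=\inf_{y\in A}\ell_y(T)$. The current
$N=T-\sum_A\lambda_A[A]$ is positive and closed, and for each $c>0$ the set
$\{y:\ell_y(N)\ge c\}$ is analytic of codimension at least $k+1$.

\smallskip
We call a positive closed current \emph{admissible} if the functions
\eqref{class} are locally integrable with respect to its trace measure. Such a
current has no mass on $Z$.

Over a ball $U$, the blow-up along $\J$ is the closure
$Y\subset U\times\Pk^{m-1}$ of the graph of the map
$[f]\colon U\setminus Z\to\Pk^{m-1}$. It is an analytic set of pure dimension
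$n$, in general singular. Let $\pi$ be the projection onto $U$, and let
$\omega=dd^c\log|t|$ be the Fubini-Study form on $\Pk^{m-1}$. In the chart
$t_i\neq0$ we have $f=f_i\,t/t_i$ on $Y$, and so
$\pi^*u=\log|f_i|+\log|t/t_i|$ there. By (c), $\pi^*u$ is locally integrable on
$Y$, and
\begin{equation}\label{PL}
dd^c\big(\pi^*u\,[Y]\big)=[D]+\omega\w[Y],\qquad D=\sum_j\alpha_jD_j,
\end{equation}
where the $D_j$ are the irreducible components of the exceptional divisor
$Y\cap\pi^{-1}Z$ and $\alpha_j>0$.

\begin{lma}\label{modelcase}
For $G=u$ the currents \eqref{def} are well-defined in $U$, each
$\la dd^cu\ra^k$ is admissible, and
\begin{equation}\label{model}
M_k^u=\pi_*\big(\omega^{k-1}\w[D]\big),\quad k\ge1.
\end{equation}
\end{lma}

\begin{proof}
Assume that $\la dd^cu\ra^k=\pi_*(\omega^k\w[Y])$, which is true for $k=0$.
This current is admissible, since $\pi$ is proper and $\pi^*u$ is locally
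integrable on $Y$. By \eqref{PL},
$$
(dd^cu)^{k+1}=\pi_*\big(\omega^k\w[D]\big)+\pi_*\big(\omega^{k+1}\w[Y]\big).
$$
The first term is supported on $Z$ and the second has no mass on $Z$, so the
lemma follows by induction.
\end{proof}

\begin{lma}\label{onZ}
If $T$ is admissible and $v,w\in\Pc$, then $\1_Zdd^c(vT)=\1_Zdd^c(wT)$.
\end{lma}

\begin{proof}
Fix $\epsilon>0$ and let $v_j=\max\big((1+\epsilon)v,\,w-j\big)$. Since
$(1+\epsilon)v-w=\epsilon v+O(1)$ tends to $-\infty$ at $Z$, we have $v_j=w-j$
in a neighborhood of $Z$. Thus $v_j\in\Pc$, and by (b),
$$
dd^c(v_jT)\ge\1_Zdd^c(v_jT)=\1_Zdd^c(wT).
$$
As $j\to\infty$, $v_j$ decreases to $(1+\epsilon)v$, so
$v_jT\to(1+\epsilon)vT$. It follows that
$(1+\epsilon)dd^c(vT)\ge\1_Zdd^c(wT)$. Letting $\epsilon\to0$ and restricting
to $Z$ we get one inequality, and the other one follows by symmetry.
\end{proof}

\section{Higher Monge-Amp\`ere products}\label{higher}

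Functions in $\Pc$ are locally bounded on $X\setminus Z$, so there \eqref{def}
is the Bedford-Taylor product. The current $\la dd^cG\ra^k$ is its extension by
zero. All the currents in \eqref{def} depend locally on $G$, and they are
unchanged if a constant is added to $G$.

\begin{prop}\label{exist}
Let $0\le k\le n$.

\smallskip\noindent
(i) For every $G\in\Pc$, the current $(dd^cG)^k$ is well-defined, positive, and
closed, and $\la dd^cG\ra^k$ is admissible.

\smallskip\noindent
(ii) If $k\ge1$ and $v,w\in\Pc$, then there is an admissible current $S$ such
that
\begin{equation}\label{stokes}
\la dd^cw\ra^k-\la dd^cv\ra^k=dd^c\big((w-v)S\big).
\end{equation}
\end{prop}

By (i) and monotone convergence, $G\la dd^cG\ra^k$ is the limit of
$G_j\la dd^cG\ra^k$ for any smooth psh $G_j\searrow G$. This is how the product
is defined in \cite{AW}.

\begin{proof}
We argue by induction over $k$, for all $X$ at once. The case $k=0$ is clear,
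so assume that (i) holds for $k-1$. By (a) and (b), $(dd^cG)^k$ and
$\la dd^cG\ra^k$ are then well-defined, positive, and closed for every
$G\in\Pc$.

We first prove (ii). On $X\setminus Z$ let
$$
S=\sum_{i=0}^{k-1}(dd^cw)^i\w(dd^cv)^{k-1-i}
\le2^{k-1}\Big(dd^c\,\frac{v+w}{2}\Big)^{k-1}.
$$
Since $(v+w)/2\in\Pc$, the induction hypothesis and (a) show that $S$, extended
by zero, is admissible. Outside $Z$, \eqref{stokes} is a telescoping sum. The
left hand side has no mass on $Z$, and by Lemma~\ref{onZ} neither has the right
hand side. Thus \eqref{stokes} holds on $X$.

It remains to see that $\la dd^cG\ra^k$ is admissible near a given point $x$.
Take a ball $U$ at $x$ and $C>0$ such that $u-C\le G\le u+C$ in $U$, and let
$$
v=u+2C(|z|^2-1),\qquad w=\max(G,v).
$$
Then $v,w\in\Pc(U)$ and $w\ge v$. Moreover, $w=G$ where $|z|^2<1/2$, and $w=v$
outside the compact set $K=\{|z|^2\le3/2\}$. For small $\epsilon>0$ the
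function $u_\epsilon=\frac12\log(|f|^2+\epsilon)$ is smooth, psh, and negative.
Since $(w-v)S$ has support in $K$, \eqref{stokes} gives
$$
\int_Ku_\epsilon\big(\la dd^cw\ra^k-\la dd^cv\ra^k\big)\w\gamma^{n-k}
=\int_K(w-v)\,dd^cu_\epsilon\w S\w\gamma^{n-k}\ge0 .
$$
By monotone convergence,
$$
\int_K|u|\,\la dd^cw\ra^k\w\gamma^{n-k}\le
\int_K|u|\,\la dd^cv\ra^k\w\gamma^{n-k}.
$$
The right hand side is finite by Lemma~\ref{modelcase}, because
$\la dd^cv\ra^k$ is a linear combination of the currents
$\gamma^i\w\la dd^cu\ra^{k-i}$. As $w=G$ near $x$, this proves (i).
\end{proof}

\section{Lelong numbers}\label{lelong}

\begin{prop}\label{compare}
For $G\in\Pc$, the Lelong numbers at $x$ of $(dd^cG)^k$, $\la dd^cG\ra^k$, and
$M_k^G$ do not depend on the choice of $G$.
\end{prop}

\begin{proof}
We may assume that $k\ge1$. Since $M_k^G=(dd^cG)^k-\la dd^cG\ra^k$, it is enough
to consider the operators $R(G)=(dd^cG)^k$ and $R(G)=\la dd^cG\ra^k$. We work in
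a ball $U$ at $x$ and fix $0<r<1$. Both operators have the following two
properties.

First, if $v,w\in\Pc(U)$ agree where $|z|\ge r/2$, then
\begin{equation}\label{mass}
\nu\big(R(v),r\big)=\nu\big(R(w),r\big).
\end{equation}
Indeed, by \eqref{def} or \eqref{stokes}, respectively, $R(w)-R(v)$ is $dd^c$ of
a current with support in $\{|z|\le r/2\}$, so \eqref{mass} follows from Stokes'
theorem.

Second, if $v\in\Pc(U)$ and $\psi$ is smooth and psh, then
\begin{equation}\label{usc}
\limsup_{\epsilon\searrow0}\nu\big(R(v+\epsilon\psi),r\big)\le\nu\big(R(v),r\big).
\end{equation}
Indeed, for each $j$,
$$
\la dd^c(v+\epsilon\psi)\ra^j
=\sum_{i=0}^j\binom ji\epsilon^i(dd^c\psi)^i\w\la dd^cv\ra^{j-i}.
$$
Hence $R(v+\epsilon\psi)$ is a polynomial in $\epsilon$, with currents as
coefficients, and it tends weakly to $R(v)$. Now \eqref{usc} follows since
$\{|z|\le r\}$ is compact.

Let $v,w\in\Pc$, and choose $U$ so that $v-w$ is bounded on $U\setminus Z$. Fix a
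smooth psh function $\psi$ that equals $\log|z|$ for $|z|\ge r/2$. For
$\epsilon>0$ let
$$
w_\epsilon=\max\big(v+\epsilon\log|z|,\ w-C_\epsilon\big)\in\Pc(U),
$$
where the constant $C_\epsilon$ is so large that $w_\epsilon=v+\epsilon\psi$ for
$|z|\ge r/2$. Since $\epsilon\log|z|\to-\infty$ at $x$, we have
$w_\epsilon=w-C_\epsilon$ in a neighborhood of $x$. By (d) and \eqref{mass},
$$
\ell_x\big(R(w)\big)=\ell_x\big(R(w_\epsilon)\big)
\le\nu\big(R(w_\epsilon),r\big)=\nu\big(R(v+\epsilon\psi),r\big).
$$
Letting $\epsilon\to0$, using \eqref{usc}, and then letting $r\to0$, we get
$\ell_x(R(w))\le\ell_x(R(v))$. By symmetry, equality holds.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Let $U$ be a ball. We use the notation from Section~\ref{segre}, and we let
$da$ be the product of the invariant probability measures on the factors of
$\Sph^n$.

\begin{lma}\label{mean}
For almost every $a$ the cycles \eqref{vogel} are defined in all of $U$, and
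\begin{equation}\label{crofton}
M_k^u=\int[X_k^Z]\,da,\qquad
\la dd^cu\ra^k=\int[X_k^{X\setminus Z}]\,da,\qquad 0\le k\le n.
\end{equation}
\end{lma}

\begin{proof}
We show by induction that $[X_k]$ is defined for almost every $a$, that it is a
measurable function of $(a_1,\ldots,a_k)$, and that $(dd^cu)^k=\int[X_k]\,da$.
Since these currents are positive, multiplication by $\1_Z$ and
$\1_{X\setminus Z}$ then gives \eqref{crofton}.

The case $k=0$ is trivial, so assume that the claim holds for some $k<n$. By
unitary invariance there is a finite constant $c$ such that
$\int\log|a_{k+1}\cdot f|\,da_{k+1}=u-c$. Integrating first with respect to
$a_{k+1}$ we get
\begin{equation}\label{fubini}
\int\log|h_{k+1}|\,[X_k^{X\setminus Z}]\,da=(u-c)\la dd^cu\ra^k.
\end{equation}
To justify this, notice that $\log|h_{k+1}|\le0$, so that Tonelli's theorem
applies to the trace measures, and that the right hand side has locally finite
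mass by Lemma~\ref{modelcase}. Thus the integral converges absolutely in mass on
compact sets. In particular, for almost every $a$ the function $\log|h_{k+1}|$
is locally integrable on $X_k^{X\setminus Z}$, and so $h_{k+1}$ does not vanish
identically on any of its components. By (c), $dd^c$ of the integrand is then
$[X_{k+1}]$, which is therefore measurable. Applying $dd^c$ to \eqref{fubini} we
obtain $\int[X_{k+1}]\,da=(dd^cu)^{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Take a ball at $x$. By Proposition~\ref{compare} we may replace $G$ by $u$.
From \eqref{crofton} we have $\nu(M_k^u,r)=\int\nu([X_k^Z],r)\,da$. Let
$r\searrow0$. By (d), dominated convergence, and \eqref{segredef},
$$
\ell_x(M_k^u)=\int\mult_xX_k^Z\,da=e_k(\J,X,x).
$$
The same argument applied to the second equality in \eqref{crofton} gives
$\ell_x(\la dd^cu\ra^k)=m_k(\J,X,x)$.

\smallskip
(ii) Since $M_0^G=0$, we may assume that $k\ge1$. Let
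$M_k^G=\sum_A\lambda_A[A]+N_k^G$ be the decomposition in (e). By (i), each
$\lambda_A$ is a nonnegative integer. We claim that $\lambda_A>0$ if and only if
$A$ is a distinguished variety.

Let $U$ be a ball that meets $A$. The currents $M_k^G$ and $M_k^u$ have the same
Lelong numbers in $U$, so by (e) they have the same restriction to $A\cap U$.
Hence, by \eqref{model}, $\lambda_A>0$ if and only if for some $j$ the measure
$$
\mu_j=\1_{\pi^{-1}A}\ \omega^{k-1}\w\pi^*\gamma^{n-k}\w[D_j]
$$
is nonzero. If $\pi(D_j)\not\subset A$, then $D_j\cap\pi^{-1}A$ is a proper
analytic subset of $D_j$, and so $\mu_j=0$. If $\pi(D_j)\subset A$, then the
generic rank of $\pi$ on $D_j$ is at most $n-k$. If it is smaller than $n-k$,
then $\pi^*\gamma^{n-k}$ vanishes on $D_j$, and again $\mu_j=0$. If it equals
$n-k$, then at a generic point the kernel of $d\pi$ on the tangent space of
$D_j$ has dimension $k-1$. This kernel is tangent to $\Pk^{m-1}$, so $\omega$ is
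positive definite on it, and thus $\mu_j\neq0$.

Consequently, $\lambda_A>0$ if and only if some $D_j$ is mapped into $A$ with
generic rank $n-k$. Since $A$ is irreducible and $\pi$ is proper, this means
that some irreducible component of the exceptional divisor in the blow-up of $X$
is mapped onto $A$. Normalization is finite and surjective, so the images in $X$
of these components are precisely the distinguished varieties. This proves the
claim, and hence \eqref{king}.

The distinguished varieties form a locally finite family, and so
$$
n_k(\J,X,x)=e_k(\J,X,x)-\sum_j\beta_j^k\,\mult_xZ_j^k
$$
is an integer. It is nonnegative since $N_k^G$ is positive, and by (e) the set
where it is at least $1$ is analytic of codimension at least $k+1$.

Finally, (e) shows that $\ell_x(N_k^G)$ is determined by the germ at $x$ of the
function $y\mapsto\ell_y(M_k^G)$. If a tuple $f'$ generates an ideal with the
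same integral closure as $\J_x$, then $\log|f'|=\log|f|+O(1)$ near $x$. The two
ideals therefore define the same set $Z$ and the same class $\Pc$ near $x$, and
by Proposition~\ref{compare} they give the same germ.
\end{proof}

\end{document}
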